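\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\dot H}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title[Critical unidirectional flocks: a short proof]{A short proof of global existence and flocking for critical unidirectional flocks with null entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of a theorem of Lear on the Euler alignment system with the critical kernel $|x|^{-(n+1)}$: unidirectional solutions with null initial entropy are globally regular and flock exponentially fast. For such data the system reduces to one scalar equation for a potential. A two-point maximum principle shows that a H\"older seminorm of the gradient of the potential decays, and one energy estimate transfers the decay to all Sobolev norms. The proof needs no regularity theory for nonlocal equations, no specially designed modulus of continuity, and no local theory for the system.
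\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The Euler alignment system (EAS) is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS}. We work on $\T^n=(\R/2\pi\Z)^n$, with the communication kernel $|x|^{-(n+\alpha)}$ at the critical exponent $\alpha=1$, and with unidirectional velocities $u(x,t)\mathbf d$, where $\mathbf d=(1,0,\dots,0)$. The system then reads
\begin{equation}\label{e:EAS}
\left\{
\begin{aligned}
\p_t\rho+\p_1(\rho u)&=0,\\
\p_tu+u\,\p_1u&=u\La\rho-\La(\rho u),
\end{aligned}
\right.
\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
Here $\La=(-\Delta)^{1/2}$. Viewing functions on $\T^n$ as periodic functions on $\R^n$, we have
\[
\La f(x)=c_n\,\mathrm{p.v.}\!\int_{\R^n}\frac{f(x)-f(z)}{|x-z|^{n+1}}\dd z .
\]
Any other normalization of the kernel can be absorbed into $\rho$. Applying $\p_1$ to the second equation and $\La$ to the first gives a conservation law for the \emph{entropy}:
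\begin{equation}\label{e:entropy}
e:=\p_1u-\La\rho,\qquad \p_te+\p_1(ue)=0.
\end{equation}

\subsection{An overview of earlier results}
In 1D, the law \eqref{e:entropy} underlies the global theory of Shvydkoy and Tadmor \cite{ST1,ST2} and of Do, Kiselev, Ryzhik and Tan \cite{DKRT}. In multi-D, the entropy carries no direct information on the transverse derivatives of $u$. The following results are known for large unidirectional data.
\begin{itemize}
\item \cite{LS} Range $1<\alpha<2$. Lear and Shvydkoy prove global existence and flocking. They also give the local theory and a Lipschitz continuation criterion, on which the next three works rely.
\item \cite{Lear} Case $\alpha=1$, $e_0=0$. Lear obtains global existence from Silvestre's H\"older estimate \cite{Sil} and the Schauder theory of Dong, Jin and Zhang \cite{DJZ}. Flocking requires further gradient estimates, based on the nonlinear maximum principle of \cite{CV}.
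\item \cite{LMTX} Range $1\le\alpha<2$, any entropy. Li, Miao, Tan and Xue propagate two coupled moduli of continuity of Kiselev--Nazarov--Volberg type \cite{KNV}, one for $\rho$ and one for $u$. The velocity aligns in $W^{1,\infty}$.
\item \cite{TX} Range $0<\alpha<1$, any entropy. Tan and Xue propagate moduli for $\rho$ and for the potential gradient $\nabla\La^{-\alpha}u$.
\end{itemize}

\subsection{The result and the idea of the proof}
We reprove \cite[Theorem 1.1]{Lear} in a somewhat stronger form. Nonzero entropy is not treated here. Set
\[
\rho^-:=\min\rho_0,\qquad \rho^+:=\max\rho_0,\qquad
\bar\rho:=\frac1{(2\pi)^n}\int_{\T^n}\rho_0\dd x,\qquad
\bar u:=\frac{\int_{\T^n}\rho_0u_0\dd x}{\int_{\T^n}\rho_0\dd x}.
\]

\begin{theorem}[Global existence and strong flocking with null initial entropy]\label{t:main}
Let $m\ge1$ be real, and let $u_0,\rho_0\in H^{m+1}(\T^n)$ satisfy $\rho_0>0$ and $e_0=0$. If $m+1\le n/2$, assume also that $u_0$ is H\"older continuous. Then \eqref{e:EAS} has a global solution
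\begin{equation}\label{e:class}
u,\rho\in C_w([0,\infty);H^{m+1})\cap L^2([0,\infty);\dH^{m+3/2}),\qquad \rho^-\le\rho\le\rho^+ .
\end{equation}
It is smooth for $t>0$, and it is the only solution with $\rho\ge0$ and $u,\rho\in C_w([0,\infty);H^2)$. Moreover,
\begin{equation}\label{e:decay}
\|u(t)-\bar u\|_{H^k}+\|\rho(t)-\bar\rho\|_{H^k}\le Ce^{-\rho^-t/2}
\end{equation}
holds for $k=m+1$ and all $t\ge0$. It also holds for every $k$ and all $t\ge\tau>0$, with $C$ depending on $k$ and $\tau$. In particular the solution flocks strongly, with limiting profile $\rho_\infty\equiv\bar\rho$:
\begin{equation}\label{e:flock}
\|u(t)-\bar u\|_{W^{2,\infty}}+\|\rho(t)-\rho_\infty\|_{C^\gamma}\le Ce^{-\rho^-t/2}\qquad(0<\gamma<1).
\end{equation}
This holds for all $t\ge0$ if $m>n/2+1$, and for $t\ge\tau>0$ in every case.
\end{theorem}

\noindent\textbf{Remark:} The statement in \cite{Lear} asks only for $m\ge3$, but its proof starts from \cite[Theorem 1.1]{LS}, which assumes $m>n/2+1$. In that range, which includes all $m\ge3$ when $n\le3$, Theorem \ref{t:main} contains Lear's theorem. Outside it, \eqref{e:flock} cannot hold uniformly down to $t=0$ for all data. Indeed, by weak continuity it would force $u_0\in W^{2,\infty}$, while every H\"older continuous $u_0\in H^{m+1}$ is admissible with $\rho_0=\bar\rho+\p_1\La^{-1}u_0$ and $\bar\rho$ large. For the same reason, our H\"older assumption excludes no data for which Lear's conclusion could be true.

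\medskip
When $e=0$, both unknowns come from one potential $\psi$, and each derivative of $\psi$ solves the same linear drift-diffusion equation. Where a H\"older seminorm of a solution is attained, its graph is trapped between two cusps. The gap between the cusps is explicit, and it produces a dissipation that does not degenerate as the exponent $\beta$ tends to $0$, while all other terms do. Thus the seminorm decays for small $\beta$, whatever the regularity of the coefficients. This is already enough to close the energy estimates, so we never need a separate Lipschitz bound.

Several ingredients are borrowed. The potential gradient, its equation \eqref{e:linear}, and the cancellation behind \eqref{e:coercive} appear in Tan and Xue \cite{TX}; null entropy removes their forcing term. In 1D the equation for the potential is the dislocation model of \cite{BKM}. Differentiating a critical Hamilton--Jacobi equation in order to apply a linear H\"older estimate is Silvestre's strategy in \cite{SilHJ}. H\"older regularity for equations like \eqref{e:linear} is known \cite{Sil}, and the point of Lemma \ref{l:holder} is its short proof. That proof combines the two-point method of \cite{IL,BCI,KNV,DKRT} with a small exponent, as in \cite{CTV}, and with an analytic form of the basic coupling of jump processes \cite{LW}. Finally, \eqref{e:CET} is a form of the Constantin--E--Titi identity \cite{CET}.

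\medskip
\noindent\textit{Notation:} We write $|\cdot|_p$ for the $L^p$ norm, $\|f\|_{\dH^s}:=|\La^sf|_2$, and
\[
[f]_\beta:=\sup_{x\ne y\in\R^n}\frac{|f(x)-f(y)|}{|x-y|^\beta}.
\]
The operator $\La^{-1}$ annihilates constants. The constants implied by $\lesssim$ never depend on time or on the parameters $\eps$ and $\lambda$ below. Apart from textbook facts on Sobolev spaces and the heat equation, we use only the classical boundedness of the Riesz transforms on periodic H\"older spaces \cite{CZ}:
\begin{equation}\label{e:riesz}
[\p_j\La^{-1}f]_\beta\le C(n,\beta)[f]_\beta\qquad(0<\beta<1).
\end{equation}

\noindent\textit{Organization:} Section \ref{s:proof} contains the whole proof. Steps 1 and 2 set up a viscous scalar problem, Steps 3 and 4 give the two estimates, and Steps 5 and 6 deduce the theorem.

\section{Global well-posedness and flocking via the potential}\label{s:proof}

\step{Step 1: a scalar equation.}
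By assumption or by Sobolev embedding, $u_0$ is H\"older continuous. Let $\psi_0:=\La^{-1}u_0\in H^{m+2}$. The condition $e_0=0$ says that $\p_1\psi_0-\rho_0$ is constant. Since $\int\p_1\psi_0\,\La\psi_0\dd x=0$, the mean of $u_0$ equals $\bar u$. Hence
\[
\rho_0=\bar\rho+\p_1\psi_0,\qquad u_0=\bar u+\La\psi_0 .
\]
For $\eps\ge0$ consider the equation
\begin{equation}\label{e:scalar}
\p_t\psi+\rho u=\eps\Delta\psi,\qquad\text{where}\quad \rho:=\bar\rho+\p_1\psi,\quad u:=\bar u+\La\psi .
\end{equation}
The relation $\p_1u=\La\rho$ is built in. So applying $\p_1$ and $\La$ to \eqref{e:scalar} gives the system \eqref{e:EAS}, with $\eps\Delta\rho$ and $\eps\Delta u$ added on the right. Applying $\p_j$ shows that each $w=\p_j\psi$, and therefore also $w=\rho$, solves
\begin{equation}\label{e:linear}
\p_tw+u\,\p_1w+\rho\La w=\eps\Delta w .
\end{equation}

Now fix $\eps\in(0,1]$, and take as initial datum the mollification of $\psi_0$ at scale $\eps$ by a nonnegative kernel. This increases no H\"older or Sobolev norm, and it preserves the bounds $\rho^-\le\rho_0\le\rho^+$ and $|u_0|\le U:=|u_0|_\infty$. For $s>n/2+1$, the map $\psi\mapsto\rho u$ is locally Lipschitz from $H^s$ to $H^{s-1}$. Thus \eqref{e:scalar} is a semilinear heat equation, and Picard iteration gives a smooth solution on a maximal interval $[0,T_\eps)$. If $T_\eps<\infty$, its $H^s$ norm is unbounded there. Steps 2--4 concern this solution.

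\step{Step 2: bounds on the density and the velocity.}
As long as $\rho>0$, the maximum principle for \eqref{e:linear} shows that $\min\rho$ does not decrease and $\max\rho$ does not increase. By continuity, $\rho$ therefore stays positive. Next, the alignment force
\[
u\La\rho-\La(\rho u)=c_n\,\mathrm{p.v.}\!\int_{\R^n}\frac{u(z)-u(x)}{|z-x|^{n+1}}\,\rho(z)\dd z
\]
is nonpositive at a maximum of $u$ and nonnegative at a minimum. Hence, on $[0,T_\eps)$,
\begin{equation}\label{e:bounds}
0<\rho^-\le\rho\le\rho^+,\qquad |u|\le U .
\end{equation}

\step{Step 3: decay of a H\"older seminorm.}
This step uses nothing about the coefficients of \eqref{e:linear} except \eqref{e:bounds}.

\begin{lemma}\label{l:holder}
There are $\beta_0\in(0,\frac12)$ and $\kappa>0$, depending only on $n,\rho^\pm,U$, such that every smooth periodic solution of \eqref{e:linear} satisfies
\[
[w(t)]_\beta\le e^{-\kappa t}[w(0)]_\beta\qquad(0<\beta\le\beta_0).
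\]
\end{lemma}

\begin{proof}
Define
\[
\nu:=c_n\int_{|z|\ge2}\frac{\dd z}{(2|z|)^{n+1}},\qquad
k_\beta:=\frac{c_n}2\int_{\R^n}\frac{2-|\mathbf d+z|^\beta-|\mathbf d-z|^\beta}{|z|^{n+1}}\dd z .
\]
By scaling and rotation, $\La|x|^\beta=k_\beta|x|^{\beta-1}$ for $x\ne0$. For $\beta\le\frac12$, the last numerator is bounded in absolute value by $C\min\{|z|^2,|z|^{1/2}\}$, and it tends to $0$ a.e.\ as $\beta\to0$. Hence $k_\beta\to0$. Choose $\beta_0$ and $\kappa$ so that
\begin{equation}\label{e:choice}
2U\beta+2\rho^+|k_\beta|\le\tfrac12\rho^-\nu\quad\text{for }0<\beta\le\beta_0,\qquad \kappa:=\frac{\rho^-\nu}{4\pi\sqrt n}.
\end{equation}

If the lemma fails, then for some $M_0>[w(0)]_\beta$ there is a first time $t>0$ at which $[w(t)]_\beta=M_0e^{-\kappa t}=:M$. Since $w$ is Lipschitz and periodic, the seminorm is attained:
\[
w(x)-w(y)=Mr^\beta,\qquad 0<r:=|x-y|\le\pi\sqrt n .
\]
Because $t$ is the first such time,
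\begin{equation}\label{e:first}
\p_tw(x)-\p_tw(y)\ge-\kappa Mr^\beta .
\end{equation}
The function $z\mapsto w(x+z)-w(y+z)$ is maximal at $z=0$, so $\Delta w(x)\le\Delta w(y)$.

At time $t$ the graph of $w$ lies between two cusps, that is,
\[
g(z):=w(y)+M|z-y|^\beta-w(z)\ge0,\qquad h(z):=w(z)-w(x)+M|z-x|^\beta\ge0 .
\]
Moreover $g(x)=h(y)=0$. Thus $\nabla g(x)=\nabla h(y)=0$, which gives $|\nabla w(x)|=|\nabla w(y)|=\beta Mr^{\beta-1}$. Computing $\La g(x)$ and $\La h(y)$, we find
\begin{align*}
\La w(x)&=k_\beta Mr^{\beta-1}+I, & I&:=c_n\int_{\R^n}\frac{g(z)}{|z-x|^{n+1}}\dd z\ge0,\\
-\La w(y)&=k_\beta Mr^{\beta-1}+J, & J&:=c_n\int_{\R^n}\frac{h(z)}{|z-y|^{n+1}}\dd z\ge0 .
\end{align*}
The gap between the cusps does not involve $w$:
\[
g(z)+h(z)=M\big(|z-x|^\beta+|z-y|^\beta-r^\beta\big).
\]
If $|z-x|\ge2r$, then $r\le|z-y|\le2|z-x|$, and the gap is at least $Mr^\beta$. Therefore
\[
I+J\ge c_n\int_{|z-x|\ge2r}\frac{Mr^\beta}{(2|z-x|)^{n+1}}\dd z=\nu Mr^{\beta-1}.
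\]
Subtract the equation \eqref{e:linear} at $y$ from the equation at $x$. By \eqref{e:bounds} and \eqref{e:choice},
\[
\p_tw(x)-\p_tw(y)\le\big(2U\beta+2\rho^+|k_\beta|-\rho^-\nu\big)Mr^{\beta-1}
\le-\tfrac12\rho^-\nu Mr^{\beta-1}\le-2\kappa Mr^\beta .
\]
This contradicts \eqref{e:first}.
\end{proof}

Fix $\beta\in(0,\beta_0]$ with $[u_0]_\beta<\infty$, and apply the lemma to each $\p_j\psi$. We have $\p_j\psi_0=\p_j\La^{-1}u_0$ and $u-\bar u=-\sum_j\p_j\La^{-1}(\p_j\psi)$, so \eqref{e:riesz} yields
\begin{equation}\label{e:N}
N(t):=[\rho(t)]_\beta+[u(t)]_\beta\lesssim e^{-\kappa t}[u_0]_\beta .
\end{equation}

\step{Step 4: the energy estimate.}
The quantity $N$ controls every Sobolev norm.

\begin{lemma}\label{l:energy}
For every real $s\ge1$ there is $C=C(n,s,\beta,\rho^-)$ such that
\[
\ddt\|\psi\|_{\dH^s}^2+\rho^-\|\psi\|_{\dH^{s+1/2}}^2\le CN^{1/\beta}\|\psi\|_{\dH^s}^2 .
\]
\end{lemma}

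\begin{proof}
For smooth $v$, the function
\[
v\La v-\tfrac12\La(v^2)=\frac{c_n}2\int_{\R^n}\frac{(v(x)-v(z))^2}{|x-z|^{n+1}}\dd z
\]
is nonnegative and has integral $|\La^{1/2}v|_2^2$ over $\T^n$. Since $\p_1u=\La\rho$, integration by parts gives
\begin{equation}\label{e:coercive}
\int_{\T^n}v\,(u\,\p_1v+\rho\La v)\dd x=\int_{\T^n}\rho\,\big(v\La v-\tfrac12\La(v^2)\big)\dd x\ge\rho^-|\La^{1/2}v|_2^2 .
\end{equation}

We apply this to the high frequencies of $\psi$. Let $\eta$ be a real radial Schwartz function with $\hat\eta=1$ for $|\xi|\le1$ and $\hat\eta=0$ for $|\xi|\ge2$. For $\lambda>0$ put $\eta_\lambda(z):=\lambda^n\eta(\lambda z)$ and $P_\lambda f:=f-\eta_\lambda*f$. By Plancherel's theorem and scaling in $\lambda$,
\begin{equation}\label{e:norm}
\int_0^\infty\lambda^{2\sigma}|P_\lambda f|_2^2\,\frac{\mathrm d\lambda}\lambda=C_\sigma\|f\|_{\dH^\sigma}^2,\qquad 0<C_\sigma<\infty\quad(\sigma>0).
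\end{equation}
Write $\delta_zf:=f(\cdot+z)-f$. From $P_\lambda f=-\int\eta_\lambda(z)\,\delta_zf\dd z$ and $\delta_z(fg)=f\delta_zg+g\delta_zf+\delta_zf\,\delta_zg$ we get
\begin{equation}\label{e:CET}
R_\lambda(f,g):=P_\lambda(fg)-fP_\lambda g-gP_\lambda f=-\int_{\R^n}\eta_\lambda(z)\,\delta_zf\,\delta_zg\dd z .
\end{equation}
So $R_\lambda$ is bilinear and symmetric, and $|R_\lambda(f,g)|_2\lesssim\lambda^{-\beta}|f|_2[g]_\beta$.

Split $f=f^\flat+f^\sharp$, where $f^\flat:=\eta_{\lambda/4}*f$ and $f^\sharp:=P_{\lambda/4}f$. The functions $\rho^\flat$, $u^\flat$ and $\rho^\flat u^\flat$ have frequencies in $|\xi|\le\lambda$, so $P_\lambda$ annihilates them and $R_\lambda(\rho^\flat,u^\flat)=0$. Also $[\rho^\flat]_\beta\lesssim[\rho]_\beta$ and $|\rho^\sharp|_2\le|u^\sharp|_2=|P_{\lambda/4}\La\psi|_2$. Hence
\[
|R_\lambda(\rho,u)|_2=|R_\lambda(\rho^\sharp,u)+R_\lambda(\rho^\flat,u^\sharp)|_2\lesssim\lambda^{-\beta}N\,|P_{\lambda/4}\La\psi|_2 .
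\]

By \eqref{e:scalar}, the function $v=P_\lambda\psi$ solves
\[
\p_tv+u\,\p_1v+\rho\La v=\eps\Delta v-R_\lambda(\rho,u).
\]
Testing with $v$ and using \eqref{e:coercive}, we obtain
\[
\frac12\ddt|P_\lambda\psi|_2^2+\rho^-|P_\lambda\La^{1/2}\psi|_2^2\le C\lambda^{-\beta}N\,|P_{\lambda/4}\La\psi|_2\,|P_\lambda\psi|_2 .
\]
Integrate against $\lambda^{2s}\,\mathrm d\lambda/\lambda$. On the right, write $\lambda^{2s-\beta}=\lambda^{s-1/2}\lambda^{s+1/2-\beta}$ and use the Cauchy--Schwarz inequality. By \eqref{e:norm} and interpolation,
\begin{align*}
\frac12\ddt\|\psi\|_{\dH^s}^2+\rho^-\|\psi\|_{\dH^{s+1/2}}^2
&\le CN\|\psi\|_{\dH^{s+1/2}}\|\psi\|_{\dH^{s+1/2-\beta}}\\
&\le CN\|\psi\|_{\dH^{s+1/2}}^{2-2\beta}\|\psi\|_{\dH^s}^{2\beta}.
\end{align*}
Young's inequality, with exponents $1/(1-\beta)$ and $1/\beta$, completes the proof.
\end{proof}

\step{Step 5: global existence and strong flocking.}
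By \eqref{e:N}, the integral of $N^{1/\beta}$ over $[0,T_\eps)$ is bounded independently of $\eps$. On the torus, $\|\psi\|_{\dH^s}\le\|\psi\|_{\dH^{s+1/2}}$. So Lemma \ref{l:energy} and Gr\"onwall's inequality give, for $s\ge1$ and $0\le t_0\le t<T_\eps$,
\begin{equation}\label{e:gronwall}
e^{\rho^-(t-t_0)}\|\psi(t)\|_{\dH^s}^2+\int_{t_0}^t\|\psi(t')\|_{\dH^{s+1/2}}^2\dd t'\lesssim\|\psi(t_0)\|_{\dH^s}^2 .
\end{equation}
The mean of $\psi$ moves at speed at most $\rho^+U$. Thus no Sobolev norm can blow up, and $T_\eps=\infty$.

The right side of \eqref{e:gronwall} is bounded uniformly in $\eps$ when $s=m+2$ and $t_0=0$. Moreover, \eqref{e:gronwall} shows that each interval $[t_0,t_0+\tau]$ contains a time $t_1$ with $\|\psi(t_1)\|_{\dH^{s+1/2}}^2\lesssim\tau^{-1}\|\psi(t_0)\|_{\dH^s}^2$. We may restart \eqref{e:gronwall} from $t_1$ with $s+\frac12$ in place of $s$. Finitely many repetitions give, for every $k\ge0$ and $\tau>0$,
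\begin{equation}\label{e:smooth}
\|\psi(t)\|_{\dH^{k+1}}\le C_{k,\tau}\,e^{-\rho^-t/2}\qquad(t\ge\tau),
\end{equation}
again uniformly in $\eps$.

Now let $\eps\to0$. On each interval $[0,T]$, the solutions are bounded in $L^\infty_tH^{m+2}_x$, and by \eqref{e:scalar} and \eqref{e:bounds} their time derivatives are bounded in $L^\infty_tL^2_x$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,T];H^{m+1})$ for every $T$. The limit $\psi$ solves \eqref{e:scalar} with $\eps=0$ and $\psi(0)=\psi_0$, so the associated pair $(\rho,u)$ solves \eqref{e:EAS}.

The bounds \eqref{e:bounds}, \eqref{e:smooth}, and \eqref{e:gronwall} with $s=m+2$ and $t_0=0$, pass to the limit by weak lower semicontinuity. Being continuous in $H^{m+1}$ and locally bounded in $H^{m+2}$, the function $\psi$ is weakly continuous in $H^{m+2}$. Since $\rho-\bar\rho=\p_1\psi$ and $u-\bar u=\La\psi$, this proves \eqref{e:class}, \eqref{e:decay}, and smoothness for $t>0$. Estimate \eqref{e:flock} follows from \eqref{e:decay} with any $k>n/2+2$, and $k=m+1$ is such a choice when $m>n/2+1$.

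\step{Step 6: uniqueness.}
Let $\rho',u'\in C_w([0,\infty);H^2)$ be another solution with the same data and $\rho'\ge0$. Its entropy $e'$ is locally bounded in time with values in $H^1$, and it solves \eqref{e:entropy}, both terms of which are locally integrable. The chain rule gives $\p_t|e'|+\p_1(u'|e'|)=0$, so $e'=0$. The velocity equation then reads $\p_tu'+\La(\rho'u')=0$. Hence $\psi':=\psi_0-\int_0^t\rho'u'\dd t'$ satisfies $\rho'=\bar\rho+\p_1\psi'$ and $u'=\bar u+\La\psi'$.

Put $\varphi:=\psi-\psi'$, $a:=\frac12(\rho+\rho')\ge0$ and $b:=\frac12(u+u')$. Then
\[
\p_t\varphi+b\,\p_1\varphi+a\La\varphi=0,\qquad \p_1b=\La a,\qquad\varphi(0)=0 .
\]
We use Kato's inequality $\La|\varphi|\le\sgn(\varphi)\La\varphi$. It holds pointwise if the kernel is cut off near the origin, and the truncated operators converge in $L^2$ because $\varphi$ and $|\varphi|$ belong to $H^1$. Therefore
\[
\ddt|\varphi|_1\le-\int_{\T^n}\big(b\,\p_1|\varphi|+a\La|\varphi|\big)\dd x=\int_{\T^n}(\p_1b-\La a)|\varphi|\dd x=0 .
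\]
So $\varphi=0$, and the proof of Theorem \ref{t:main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{BCI} G.~Barles, E.~Chasseigne and C.~Imbert, \emph{H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations}, J. Eur. Math. Soc. 13 (2011), 1--26.

\bibitem{BKM} P.~Biler, G.~Karch and R.~Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010), 145--168.

\bibitem{CZ} A.~P.~Calder\'on and A.~Zygmund, \emph{Singular integrals and periodic functions}, Studia Math. 14 (1954), 249--271.

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{CTV} P.~Constantin, A.~Tarfulea and V.~Vicol, \emph{Long time dynamics of forced critical SQG}, Comm. Math. Phys. 335 (2015), 93--141.

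\bibitem{CV} P.~Constantin and V.~Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

\bibitem{CS} F.~Cucker and S.~Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DKRT} T.~Do, A.~Kiselev, L.~Ryzhik and C.~Tan, \emph{Global regularity for the fractional Euler alignment system}, Arch. Ration. Mech. Anal. 228 (2018), 1--37.

\bibitem{DJZ} H.~Dong, T.~Jin and H.~Zhang, \emph{Dini and Schauder estimates for nonlocal fully nonlinear parabolic equations with drifts}, Anal. PDE 11 (2018), 1487--1534.

\bibitem{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

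\bibitem{Lear} D.~Lear, \emph{Global existence and limiting behavior of unidirectional flocks for the fractional Euler Alignment system}, arXiv:2105.12064.

\bibitem{LS} D.~Lear and R.~Shvydkoy, \emph{Unidirectional flocks in hydrodynamic Euler Alignment system II: singular models}, arXiv:2002.05802.

\bibitem{LMTX} Y.~Li, Q.~Miao, C.~Tan and L.~Xue, \emph{Global well-posedness and refined regularity criterion for the uni-directional Euler-alignment system}, arXiv:2308.09609.

\bibitem{LW} D.~Luo and J.~Wang, \emph{Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises}, arXiv:1604.07206.

\bibitem{ST1} R.~Shvydkoy and E.~Tadmor, \emph{Eulerian dynamics with a commutator forcing}, Trans. Math. Appl. 1 (2017), tnx001.

\bibitem{ST2} R.~Shvydkoy and E.~Tadmor, \emph{Eulerian dynamics with a commutator forcing II: Flocking}, Discrete Contin. Dyn. Syst. 37 (2017), 5503--5520.

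\bibitem{SilHJ} L.~Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

\bibitem{Sil} L.~Silvestre, \emph{H\"older estimates for advection fractional-diffusion equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 843--855.

\bibitem{TX} C.~Tan and L.~Xue, \emph{Global regularity for the unidirectional Euler-alignment system with supercritical dissipation}, arXiv:2609.25748.

\end{thebibliography}

\end{document}
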